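\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Uniqueness of the generating Hamiltonian\\
from the non-squeezing theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Viterbo's theorem that a $C^0$ limit of Hamiltonian
flows determines the $C^0$ limit of their Hamiltonians. It consists in applying
Gromov's non-squeezing theorem to a thin box in extended phase space.
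\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold, and let $H_n$ be
Hamiltonians on $[0,1]\times M$ whose flows converge to the identity. If the
$H_n$ converge to a function $H$, must $H$ vanish? For smooth $H$ this is
classical (see \cite{HZ}), and is proved by comparing the flow of $H_n$ with
that of $H$. A continuous $H$ has no flow to compare with. The question was
raised by Oh in connection with $C^0$ Hamiltonian dynamics \cite{OM}, and was
answered by Viterbo \cite{V}.

To rule out functions of time alone, we call a Hamiltonian \emph{normalized}
if it has mean zero at each time, when $M$ is compact, and if it has compact
support, when $M$ is not. The class $C^{1,1}$ consists of the functions whose
derivative exists and is Lipschitz. Convergence in the $C^0$ sense means
uniform convergence on $[0,1]\times M$, with respect to a Riemannian distance
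in the case of flows. The purpose of this note is to give a simpler proof of
the following result.

\begin{theorem}[Viterbo]\label{main}
Let $H_n$ be normalized $C^{1,1}$ Hamiltonians on $(M,\omega)$, with flows
$\phi_n^t$. If $H_n\to H$ and $\phi_n^t\to\Id$ in the $C^0$ sense, then $H=0$.
\end{theorem}

\begin{remark}
a) Viterbo's proof closes up suspensions of the flows into exact Lagrangians,
studies continuous one-forms that are not closed as distributions, and ends
with Gromov's Lagrangian intersection theorem. Oh \cite{O} localized this
argument. Humili\`ere, Leclercq and Seyfaddini \cite{HLS1,HLS2} gave proofs
based on spectral invariants.

b) The simplest earlier proof we know is that of Buhovsky and Seyfaddini
\cite{BS}, which also allows convergence in the Hofer norm. They study the set
of all limits $H$ as above. They show that it is closed and stable under sums,
reparametrizations and symplectomorphisms, and that it contains almost every
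time slice of each of its elements. From a non-zero element they then produce
one supported in a chart, and a smooth one by convolution. Finally they settle
the smooth case by the energy-capacity inequality of \cite{LM}.

c) The proof below compares two values of $H$ directly. It does not regularize
$H$ or reduce to the smooth or autonomous case, and the only deep result it
uses is non-squeezing in Euclidean space. Two of its ideas are borrowed. The
suspension of the flows is also the starting point of \cite{V}, although we use
it as a symplectic map and not as a Lagrangian. Passing non-squeezing to a
$C^0$ limit is the mechanism of the usual proof of the Eliashberg--Gromov
theorem (see \cite{EH} and \cite[Chapter 2]{HZ}), where the limit is
differentiable. What we believe to be new is the choice of a box and of a
tilted cylinder that makes differentiability unnecessary.
\end{remark}

As in \cite{V}, uniqueness of the generating Hamiltonian follows.

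\begin{Cor}
Let $H_n,K_n$ be normalized $C^{1,1}$ Hamiltonians with $C^0$ limits $H,K$.
If their flows $\phi_n^t,\psi_n^t$ have a common $C^0$ limit, then $H=K$.
\end{Cor}

\begin{proof}[Proof of the Corollary, assuming the theorem]
We may take $H_n,K_n$ smooth, as explained in Section~\ref{proof}. The flows
$\theta_n^t=\psi_n^t\circ(\phi_n^t)^{-1}$ and their inverses converge to $\Id$.
The normalized Hamiltonian of $\theta_n^t$ is
$K_n(t,z)-H_n(t,(\theta_n^t)^{-1}(z))$. It converges to $K-H$, because $H$, a
uniform limit of compactly supported continuous functions, is uniformly
continuous. Hence $K-H=0$.
\end{proof}

\section{On $C^0$-limits of symplectic embeddings}

We write $z=(q_1,p_1,\dots,q_d,p_d)$ for a point of $\R^{2d}$, and give
$\R^2\times\R^{2d}$ the coordinates $(t,h,z)$ and the symplectic form
$dt\wedge dh+\sum_j dq_j\wedge dp_j$. Embeddings are smooth, and
$\osc_X f=\sup_X f-\inf_X f$. The theorem rests on the following statement.

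\begin{proposition}\label{shear}
Let $U\subset\R^{2d}$ be open and convex, and let $H$ be continuous on
$[0,1]\times U$. Suppose that, on each relatively compact open subset of
$(0,1)\times\R\times U$, the map
$$\Phi(t,h,z)=(t,\,h-H(t,z),\,z)$$
is a uniform limit of symplectic embeddings into $\R^{2d+2}$. Then $H(t,z)$
does not depend on $z$.
\end{proposition}

We shall use Gromov's non-squeezing theorem \cite{G}: \emph{if an open ball of
radius $r$ in $\R^{2k}$ embeds symplectically in $D\times\R^{2k-2}$, where
$D\subset\R^2$ is an open disc, then $D$ has area at least $\pi r^2$.} We first
restate it for rectangles.

\begin{lemma}\label{box}
Let $Q\subset(\R^2)^k$ be a product of $k$ open rectangles, each of area $A$,
and let $\Psi:Q\to\R^{2k}$ be a symplectic embedding with bounded image. If
$(u,v)$ is a conjugate pair in a system of linear symplectic coordinates, then
$$\osc_Q(u\circ\Psi)\cdot\osc_Q(v\circ\Psi)\ge A .$$
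\end{lemma}

\begin{proof}
An open disc is symplectomorphic to any open rectangle of the same area.
Indeed, with $w(x)=2\sqrt{r^2-x^2}$, the map
$(x,y)\mapsto(\int_{-r}^x w,\;y/w(x))$ has Jacobian $1$ and takes the disc of
radius $r$ diffeomorphically onto $(0,\pi r^2)\times(-\frac12,\frac12)$, and
an affine map does the rest. So $Q$ contains a symplectic image of the ball of
radius $\sqrt{A/\pi}$. The open set $\Psi(Q)$ lies over an open rectangle of
the $(u,v)$-plane whose area is the product of the two oscillations. Gromov's
theorem gives the inequality.
\end{proof}

\begin{proof}[Proof of the proposition]
Fix $t_0\in(0,1)$ and two distinct points $a,b\in U$. The linear symplectic
group is transitive on non-zero vectors, so after an affine symplectic change
of the variable $z$ we have $a=0$ and $b=(0,1,0,\dots,0)$. Put
$f(s)=H(t_0,sb)$ for $s\in[0,1]$, and
$$P_\eps=(0,\eps^2)\times(0,1)\times(0,\eps)^{2d-2},\qquad
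Q_\eps=(t_0,t_0+\eps)\times(0,\eps)\times P_\eps .$$
The box $Q_\eps$ is a product of $d+1$ rectangles of area $\eps^2$. As
$\eps\to0$ its closure decreases to the segment
$\{(t_0,0,sb)\mid 0\le s\le1\}$. In particular, for small $\eps$, the map
$\Phi$ is a uniform limit on $Q_\eps$ of symplectic embeddings.

Let $\lambda>0$. The functions $u=q_1$ and $v=p_1-\lambda h$ form a conjugate
pair, since
$$dt\wedge dh+dq_1\wedge dp_1=d(t+\lambda q_1)\wedge dh+du\wedge dv .$$
The inequality of Lemma~\ref{box} survives uniform limits, so
$$\osc_{Q_\eps}(q_1)\cdot\osc_{Q_\eps}(p_1-\lambda h+\lambda H)\ge\eps^2 .$$
The first factor equals $\eps^2$, so the second is at least $1$. Letting
$\eps\to0$ and using the continuity of $H$, we obtain
\begin{equation}\label{key}
\osc_{s\in[0,1]}\bigl(s+\lambda f(s)\bigr)\ge1\qquad\text{for every }\lambda>0 .
\end{equation}

Thus there are $x_\lambda,y_\lambda\in[0,1]$ such that
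$$\lambda\bigl(f(y_\lambda)-f(x_\lambda)\bigr)\ \ge\ 1-(y_\lambda-x_\lambda)\ \ge\ 0 .$$
As $\lambda\to0$ the left side tends to $0$, which forces $x_\lambda\to0$ and
$y_\lambda\to1$. Since $f(y_\lambda)\ge f(x_\lambda)$, we get $f(1)\ge f(0)$,
that is, $H(t_0,b)\ge H(t_0,a)$. Exchanging $a$ and $b$ gives equality. The
times $t_0=0,1$ follow by continuity.
\end{proof}

\section{Proof of the theorem}\label{proof}

Our sign convention is $i_{X_K}\omega=d_zK$. The following fact is classical.

\begin{lemma}\label{susp}
Let $K$ be a smooth Hamiltonian on $M$ with flow $\psi^t$. Then
$$\Psi(t,h,z)=\bigl(t,\,h-K(t,\psi^t(z)),\,\psi^t(z)\bigr)$$
is a symplectomorphism of $\bigl((0,1)\times\R\times M,\ dt\wedge dh+\omega\bigr)$.
\end{lemma}

\begin{proof}
The map is clearly a diffeomorphism. With $F(t,z)=K(t,\psi^t(z))$ we have
$\Psi^*(dt\wedge dh)=dt\wedge dh-dt\wedge dF$ and
$$\Psi^*\omega=(\psi^t)^*\omega+dt\wedge(\psi^t)^*(i_{X_K}\omega)
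=\omega+dt\wedge dF .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that each $H_n$ is smooth. Indeed, for fixed $n$, there are
smooth normalized Hamiltonians converging uniformly to $H_n$, together with
their first derivatives in $z$. Since $X_{H_n}$ is Lipschitz, their flows
converge uniformly to $\phi_n^t$ by Gronwall's inequality. We replace $H_n$ by
one of them for which both errors are less than $1/n$.

Let $U\subset M$ be a Darboux ball, and let $\Phi_n$ be the map that
Lemma~\ref{susp} associates to $H_n$. Let $W$ be a relatively compact open
subset of $(0,1)\times\R\times U$. Since $\phi_n^t\to\Id$, for large $n$ the
set $\Phi_n(W)$ lies in $(0,1)\times\R\times U\subset\R^{2d+2}$. Since also
$H_n\to H$ and $H$ is continuous, $\Phi_n$ converges uniformly on $W$ to
$(t,h-H(t,z),z)$. By Proposition~\ref{shear}, $H(t,\cdot)$ is constant on $U$.

As $M$ is connected, $H(t,\cdot)$ is equal to a constant $c(t)$ on all of $M$.
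Under either normalization $H_n(t,\cdot)$ vanishes somewhere. Therefore
$|c(t)|\le\|H-H_n\|_{C^0}\to0$, and $H=0$.
\end{proof}

\begin{remark}
The argument is local. If the Hamiltonians converge to $H$, and the flows to
$\Id$, only on $[0,1]\times U$ for some connected open set $U$, it shows that
$H(t,\cdot)$ is constant on $U$. Compare the locality theorems of \cite{O,BS}.
\end{remark}

\begin{remark}
Although this is not needed for Theorem~\ref{main}, the same box also gives
the stronger theorem of \cite{BS}. There the $H_n$ are smooth and normalized,
$\phi_n^t\to\Id$, and $H_n\to H$ only in $L^1([0,1];C^0(M))$. The conclusion is
that $H(t,\cdot)=0$ for almost every $t$. In place of non-squeezing we use
Hofer's sharp energy-capacity inequality \cite{H}, \cite[Chapter 5]{HZ}:
\emph{if the time $T$ map of a compactly supported Hamiltonian $K$ on $\R^{2d}$
displaces a symplectic image of a ball of radius $r$, then
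$\int_0^T\osc K_s\,ds\ge\pi r^2$.} Displacement of small sets is used in a
related way in \cite{Bu}, for the Poisson bracket.

As in \cite{BS}, let $t_0<1$ be a Lebesgue point of
$t\mapsto H(t,\cdot)\in C^0(M)$. In a Darboux ball $U$ take $a,b,f,P_\eps$ and
$\lambda$ as in the proof of Proposition~\ref{shear}. Let $V\Subset U$ be a
neighbourhood of the segment $[a,b]$, and let $\chi$ be a smooth function
supported in $V$, with $0\le\chi\le1$ and $\chi=1$ near $[a,b]$. Let $\tau^s$
be the translation by $s$ in the direction $q_1$, and put $T=(1+\eps)\eps^2$.
For $\eps$ small and then $n$ large, the isotopy
$$\tau^s\circ\phi_n^{t_0+\lambda s}\circ(\phi_n^{t_0})^{-1},\qquad 0\le s\le T,$$
keeps $P_\eps$ in the interior of $\{\chi=1\}$ and displaces it at time $T$,
because it converges to $\tau^s$. It is generated there by
$$G_s(z)=p_1+\lambda H_n(t_0+\lambda s,\tau^{-s}(z)).$$
The Hamiltonian $\chi\cdot(G_s-G_s(a))$ moves $P_\eps$ in the same way, and its
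oscillation is at most $\osc_V G_s$. Hence $\eps^2\le\int_0^T\osc_V G_s\,ds$.
Divide by $T$, let $n\to\infty$, and then let $\eps\to0$. Since $t_0$ is a
Lebesgue point, we find $1\le\osc_V\bigl(p_1+\lambda H(t_0,\cdot)\bigr)$.
Shrinking $V$ to $[a,b]$ gives \eqref{key}. As before, $H(t_0,\cdot)$ is then a
constant $c(t_0)$, and
$\int_0^1|c|\le\int_0^1\|H(t,\cdot)-H_n(t,\cdot)\|_{C^0}\,dt\to0$.
\end{remark}

\end{document}
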